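\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage[T1]{fontenc}

\newcommand{\Lie}{{\cal L}}
\newcommand{\I}{{\cal I}}
\newcommand{\PP}{{\cal P}}
\newcommand{\Od}[1]{{\cal O}(\partial^{#1})}
\newcommand{\tr}{{\rm tr}\,}

\title{\boldmath A Nonlinear Entropy Current from Fluid-Gravity Duality in Higher Derivative Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\abstract{In higher derivative gravity, the known lift of the horizon entropy current to the AdS boundary is valid only at linear order in the amplitude of the dynamics, and it depends on a mapping function that is not a fluid variable. In this note we remove both restrictions. For any parity invariant theory of pure gravity that has a fluid dual with positive shear viscosity, we construct a horizon current whose lift contains fluid variables only. It gives the Wald entropy in equilibrium, and its divergence is a perfect square at every order in the derivative expansion. We expand neither in the amplitude nor in the couplings. In Einstein-Gauss-Bonnet and Lovelock theories we isolate the dependence of the earlier current on the mapping function in closed form, and we derive an exact balance law for what remains. This law determines the combination $4\lambda_1-(d-2)\kappa$ of second order transport coefficients for every Lovelock theory. In five bulk dimensions it reproduces the known Gauss-Bonnet value at finite coupling.}

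\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The horizon area of a black hole in Einstein gravity obeys a very strong form of the second law. It grows along each null generator separately, however large the departure from equilibrium \cite{Hawking}. Once higher derivative terms are added to the action, the entropy of a stationary black hole is given by the Wald formula \cite{Wald,IyerWald,JM}, but the second law is much harder to establish. At linear order in the amplitude of the dynamics it holds for the entropy of \cite{Wall}, and it can be made local with the help of a spatial entropy current on the horizon \cite{BBDK,BDDKPR}. The dynamical entropy of \cite{HWZ} is a closely related construction (see \cite{BBK} for a comparison).

Beyond linear order, the general results treat the higher derivative terms as an effective field theory. In this sense the second law holds at quadratic order in the amplitude \cite{HKR,CrossSection}, and also without any amplitude expansion \cite{DaviesReall}. These are statements about the total entropy of a horizon slice, and they are perturbative in the couplings. The entropy of \cite{HKR,DaviesReall} also depends, in general, on the choice of affine parameter. At finite coupling some restriction is unavoidable. In five dimensional Einstein-Gauss-Bonnet theory, no smooth local functional of the metric and the slice alone can have the correct stationary value and increase between all ordered pairs of slices \cite{SuryaatmadjaMann}.

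Slowly varying black branes in AdS are a class of solutions in which neither the amplitude nor the couplings need be small. They are constructed in a derivative expansion and are dual to fluid flows on the boundary \cite{nonlinfluid,arbitdim,Dutta,GS}. In Einstein gravity, the area form of their horizon lifts to a fluid entropy current with non-negative divergence \cite{localentropy}. For higher derivative theories, a current based on the Noether charge was proposed in \cite{CNO} at first order in derivatives. It was tested at second order for a Rindler horizon in Einstein-Gauss-Bonnet theory in \cite{EMO}.

The work closest to ours is that of Chandranathan, Bhattacharyya, Patra and Roy \cite{CBPR}, who lifted the current of \cite{BBDK,BDDKPR} to a covariant boundary current. They found that, from second order in derivatives, the lift depends on the gradient of a scalar $\phi$ which relates the affine generator to the fluid velocity. For a flow with vorticity this gradient is not a fluid variable. Their current is also limited to linear order in the amplitude. This left two questions open.
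\begin{enumerate}
\item Can the ambiguities of the horizon current be fixed so that its lift contains fluid variables only?
\item Can the result be completed to a current whose divergence is non-negative at every point, for dynamics of any amplitude?
\end{enumerate}
In this note we shall see that both answers are positive, at all orders in the derivative expansion.

The first answer rests on the following observation. Although the affine parameter $v$ is not a fluid variable, the vector $\xi=v\partial_v$ is one. The only `non-fluid' information is then the slicing by surfaces of constant $v$, and a slicing is not needed. The planes orthogonal to the fluid velocity can take its place, even when vorticity prevents them from fitting together into surfaces. For the second answer we use the constraint equations on the horizon. They express every departure from stationarity through the shear tensor, and the divergence of the current can then be completed to a square.

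We borrow several ideas. Correcting the Noether charge by a term taken from the symplectic potential is the method of \cite{BDDKPR,HWZ}, which we adapt to a horizon with no slicing and no stationary background. Completing squares order by order is familiar in hydrodynamics \cite{Sayantani,eightfold,GloriosoLiu} and in \cite{HKR,DaviesReall}. The hydrodynamic arguments produce a fluid entropy current from a partition function or an effective action, and do not relate it to a horizon. Here the input is the gravitational constraint on the horizon.

The plan is as follows. We state the results in the next subsection. Section \ref{sec:horizon} describes the horizon in fluid variables, and section \ref{sec:general} constructs the current for a general theory. Section \ref{sec:lovelock} gives explicit formulas for Einstein-Gauss-Bonnet and Lovelock theories. Sections \ref{sec:future} and \ref{sec:conclude} contain future directions and conclusions. Three supporting derivations are in the appendices.

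\subsection{The Result}\label{subsec:result}

Consider a theory in $d+1\geq4$ dimensions whose Lagrangian is a scalar built from the metric, the Riemann tensor and its covariant derivatives, without the epsilon tensor. Suppose it has a fluid dual, in the sense of section \ref{subsec:setup}, with entropy density $s$ and shear viscosity $\eta>0$. Our main result is that there is a $(d-1)$-form on the horizon whose lift $J^\mu$ to the boundary has the following properties.
\begin{itemize}
\item $J^\mu=su^\mu+\Od{2}$ is a local and covariant function of the velocity $u^\mu$, the temperature $T$ and the boundary metric. It contains no mapping functions.
\item In equilibrium its flux is the Wald entropy.
\item On every solution, at all orders in the derivative expansion,
\begin{equation}\label{eq:main}
\nabla_\mu J^\mu=\frac{2\eta}{T}\,\Sigma_{\mu\nu}\Sigma^{\mu\nu}\geq0,\qquad \Sigma_{\mu\nu}=\sigma_{\mu\nu}+\Od{2}.
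\end{equation}
Here $\sigma_{\mu\nu}$ is the shear tensor, and $\Sigma_{\mu\nu}$ is symmetric, traceless and transverse to $u^\mu$.
\end{itemize}
Equation \eqref{eq:main} is an identity between series. If $J^\mu$ and $\Sigma_{\mu\nu}$ are truncated at order $N$, it holds up to terms of order $N+2$. We make no claim about convergence.

For Einstein-Gauss-Bonnet theory with coupling $\alpha^2$, we show that the current of \cite{CBPR} is the sum of a fluid current $J_{\bf S}^\mu$, an identically conserved current, and terms quadratic in the extrinsic curvature of the horizon. Only the last two contain $\phi$. The split, equation \eqref{eq:split}, is exact. In units where Newton's constant is $1/4$, the fluid part is
\begin{equation}\label{eq:second}
J_{\bf S}^\mu=J^\mu_{\rm area}+2\alpha^2r_H^{d-3}\left[\left({\cal R}-\sigma_{\alpha\beta}\sigma^{\alpha\beta}-\Omega_{\alpha\beta}\Omega^{\alpha\beta}\right)u^\mu-\frac{2}{s}P^\mu{}_\lambda\nabla_\nu\left(s\,\sigma^{\nu\lambda}\right)\right]+\Od{3}.
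\end{equation}
Here $J^\mu_{\rm area}$ is the lift of the area form, $r_H^{d-1}=s$, $P_{\mu\nu}$ is the transverse projector and $\Omega_{\mu\nu}$ is the transverse part of $\nabla_{[\mu}u_{\nu]}$. The scalar ${\cal R}$ is $T^2$ times the Ricci scalar of the metric $T^2g_{\mu\nu}$.

For every Lovelock theory we derive an exact balance law, equation \eqref{eq:exact}. Let $c_2$ and $c_3$ be the quadratic and cubic Lovelock couplings, and write $\Lambda=-d(d-1)/2\ell^2$. For $d\geq4$ the balance law gives, in the conventions of \cite{BRSSS},
\begin{equation}\label{eq:transport}
\begin{split}
&4\lambda_1-(d-2)\kappa=\frac{s}{2\pi^2T}\,\frac{1}{1-p_2}\left[\frac{p_2\left(2-(d-2)p_2^2\right)}{2(d-3)}+p_3\right]\\
&\text{where}\quad p_2\equiv\frac{2d(d-3)c_2}{\ell^2}=1-\frac{4\pi\eta}{s},\qquad p_3\equiv\frac{3d^2(d-4)(d-5)c_3}{\ell^4}.
\end{split}
\end{equation}
This combination controls the entropy production cubic in the shear \cite{eightfold}. The quartic and higher couplings do not appear in it.

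\section{The horizon in terms of fluid variables}\label{sec:horizon}

In this section we first say what we mean by a fluid dual. We then fix the normalization of the horizon generator and use it to characterize stationarity.

\subsection{Boundary coordinates}\label{subsec:setup}

Let $g_{\mu\nu}$ be a slowly varying boundary metric. The combinations $u^\mu/2\pi T$ and $(2\pi T)^2g_{\mu\nu}$ are Weyl invariant. By a \emph{fluid tensor} we mean a formal series whose $k$-th term is built covariantly and polynomially from these two objects, with $k$ derivatives, constant coefficients and no epsilon tensor. The curvature counts as two derivatives.

We say that the theory has a fluid dual if the following two conditions hold.
\begin{enumerate}
\item There is a bulk metric
\begin{equation}\label{eq:metric}
ds^2=G_{AB}\,dx^Adx^B=2\tau_\mu(x)\,dx^\mu dr+\chi_{\mu\nu}(r,x)\,dx^\mu dx^\nu
\end{equation}
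in which $\tau_\mu$ and $\chi_{\mu\nu}$ are fluid tensors, the coefficients of $\chi_{\mu\nu}$ being smooth in $r$ across the horizon. At zeroth order it is a uniform black brane with temperature $T>0$ and Wald entropy density $s>0$.
\item This metric solves the bulk equations, order by order, whenever $\nabla_\mu T^{\mu\nu}=0$. Here $T^{\mu\nu}$ is the Landau frame stress tensor of a conformal fluid with entropy density $s$ and first order term $-2\eta\sigma^{\mu\nu}$.
\end{enumerate}
This is the usual form of the fluid-gravity metric, written in the Weyl covariant manner of \cite{arbitdim} with $r$ measured in units of $T$. We assume its existence, as in \cite{CBPR}, but we shall not need any of its coefficient functions.

The horizon is a null surface $r=r_0(x)$. Since $\partial_rG^{rr}\neq0$ there, the null condition fixes $r_0$ algebraically at each order \cite{localentropy}. A shift of $r$ preserves the form \eqref{eq:metric}, so we place the horizon at $r=0$.

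As in \cite{localentropy,CBPR}, we identify the points of the horizon and of the boundary that have the same $x^\mu$. The lift of a $(d-1)$-form on the horizon is the vector $J$ such that the form equals $i_J{\rm vol}_g$. The exterior derivative of the form is then $(\nabla\cdot J)\,{\rm vol}_g$.

\subsection{Normalization of the generator and the fluid frame}\label{subsec:frame}

The horizon is generated by $n^\mu=G^{\mu r}|_{r=0}$. Its inaffinity is $\varkappa=-\frac12n^\mu n^\nu\partial_r\chi_{\mu\nu}|_{r=0}$, which is nonzero at zeroth order. The rescaled generator $\xi=Ln$ has inaffinity $n\cdot\partial L+\varkappa L$. Exactly one series $L$ makes this equal to one:
\begin{equation}
L=\sum_{k=0}^\infty\left(-\varkappa^{-1}\,n\cdot\partial\right)^k\varkappa^{-1}.
\end{equation}
The same series appears in \cite{CBPR}, where $\partial_v=e^\phi n$ and $v=e^{-\phi}L$. Thus $\xi=v\partial_v$, and $\phi$ cancels in this product. We rescale $r$ by $L$, which again preserves \eqref{eq:metric}. Then
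\begin{equation}\label{eq:gauge}
\tau_\mu\xi^\mu=1,\qquad\chi_{\mu\nu}\xi^\nu\big|_{r=0}=0,\qquad\xi^\mu\xi^\nu\partial_r\chi_{\mu\nu}\big|_{r=0}=-2.
\end{equation}

The relation $\xi^\mu=u^\mu/2\pi T+{\cal O}(\partial)$ can be inverted order by order. We may therefore change the fluid frame and \emph{define} $u^\mu$ and $T$ by
\begin{equation}
\xi^\mu=\frac{u^\mu}{2\pi T},\qquad\text{and set}\quad\hat g_{\mu\nu}\equiv(2\pi T)^2g_{\mu\nu}.
\end{equation}
This is the `gravity frame' of \cite{CBPR}, supplemented by a definition of the temperature. Every fluid tensor is now a series in $\hat g$ and $\xi$. Off shell, these two fields are arbitrary apart from the condition $\hat g(\xi,\xi)=-1$. In these variables the conditions \eqref{eq:gauge} hold exactly for every truncation of the metric, because they are linear in it.

Unless stated otherwise we now work in the metric $\hat g$. We write
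$$\nabla_\mu\xi_\nu=\sigma_{\mu\nu}+\Omega_{\mu\nu}+\frac{\theta}{d-1}P_{\mu\nu}-\xi_\mu a_\nu.$$
The entropy density and the viscosity become the constants $\hat s=s/(2\pi T)^{d-1}$ and $\hat\eta=\eta/(2\pi T)^{d-1}$.

\subsection{Conditions of stationarity}\label{subsec:stationary}

We measure the departure from equilibrium by
\begin{equation}\label{eq:gdot}
\dot g_{\mu\nu}\equiv\Lie_\xi\hat g_{\mu\nu}=2\sigma_{\mu\nu}+\frac{2\theta}{d-1}P_{\mu\nu}-\xi_\mu a_\nu-a_\mu\xi_\nu.
\end{equation}
Extend $\xi$ into the bulk as $\xi^\mu(x)\partial_\mu$. The bulk metric is built covariantly from $\hat g$ and $\xi$, and $\Lie_\xi\xi=0$. Hence $\Lie_\xi G$ is the variation of $G$ under $\delta\hat g=\dot g$, $\delta\xi=0$. In particular, $\dot g=0$ implies that $r=0$ is a Killing horizon of $\xi$.

Let $\I$ be the set of fluid tensors that can be written with a factor $\nabla^k\dot g$, $k\geq0$, in every term. Let $\I^2$ be the set of those with two such factors. We only count these factors, and never assume that they are small. In appendix \ref{app:tensors} we prove the following two properties.
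\begin{itemize}
\item[(P1)] A fluid tensor that vanishes whenever $\dot g\equiv0$ belongs to $\I$.
\item[(P2)] Let $\vartheta[f]$ be a scalar that is linear in a symmetric tensor $f$ and its derivatives, with fluid tensors as coefficients, where $f(\xi,\xi)=0$. Suppose it vanishes whenever $\dot g\equiv0$ and $\Lie_\xi f\equiv0$. Then $\vartheta[\dot g]=\nabla_\mu(b\,\xi^\mu)+{\cal Q}$ with $b\in\I$ and ${\cal Q}\in\I^2$.
\end{itemize}

We also need a form of the standard boost weight argument. Suppose $\dot g\equiv0$, and choose local coordinates $(t,y^i)$ with $\xi=\partial_t$. By \eqref{eq:gauge},
\begin{equation}
ds^2=2\left(dt+\tau_i\,dy^i\right)dr+\left(-2r+r^2X\right)dt^2+2rW_i\,dt\,dy^i+\chi_{ij}\,dy^idy^j,
\end{equation}
where all functions are smooth and independent of $t$. In the coordinates $v=e^t$ and $\rho=re^{-t}$ this becomes
\begin{equation}\label{eq:kruskal}
ds^2=2\,dv\,d\rho+2\tau_i\,dy^i\,d(\rho v)+\rho^2X\,dv^2+2\rho W_i\,dv\,dy^i+\chi_{ij}\,dy^idy^j.
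\end{equation}
The functions depend only on $\rho v$ and $y^i$. So the metric is smooth and non-degenerate at $v=\rho=0$, which is a bifurcation surface of $\xi=v\partial_v-\rho\partial_\rho$. If $\Lie_\xi f=0$, the same is true for the whole family $\hat g+\varepsilon f$, and the variation $\delta_fG$ is smooth there as well.

Now take any differential form built covariantly from $G$, $\delta_fG$ and the vectors $\partial_t$ and $\partial_i$. Its pullback to the horizon has $t$ independent components in the coordinates $(t,y^i)$. It is also smooth at $v=0$, whereas $dt=dv/v$ is not. This gives our third property.
\begin{itemize}
\item[(P3)] If $\dot g\equiv0$ and $\Lie_\xi f\equiv0$, the pullback of such a form has no $dt$ component, and its other components equal their values on the bifurcation surface. In particular the pullback of a $d$-form vanishes.
\end{itemize}
The argument uses no equation of motion. It applies to every truncation of \eqref{eq:metric}, and so it holds order by order.

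\section{Constructing the entropy current in a general theory}\label{sec:general}

We shall start from the Noether charge of $\xi$ and correct it twice. The first correction makes its divergence quadratic in $\dot g$. The second makes it a square.

\subsection{Removing the linear terms}

Let ${\bf L}$ be the Lagrangian form. For every metric and every vector field $\zeta$ one has the identity \cite{IyerWald,IyerWald2}
\begin{equation}\label{eq:noether}
{\bf\Theta}(G,\Lie_\zeta G)-i_\zeta{\bf L}=d{\bf Q}_\zeta+{\bf C}_\zeta.
\end{equation}
The symplectic potential ${\bf\Theta}$, the Noether charge ${\bf Q}_\zeta$ and the constraint ${\bf C}_\zeta$ are local and covariant. ${\bf\Theta}$ is linear in its second argument. ${\bf C}_\zeta$ is proportional to the dual of $E_{AB}\zeta^B$, where $E_{AB}=0$ are the equations of motion. For a Killing vector with unit surface gravity, $2\pi{\bf Q}$ on the bifurcation surface is the Wald entropy density.

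Take $\zeta=\zeta^\mu(x)\partial_\mu$. It is tangent to the horizon, so the pullback of $i_\zeta{\bf L}$ vanishes. We multiply \eqref{eq:noether} by $2\pi$, pull it back to the horizon and lift it using the volume form of $\hat g$. This gives
\begin{equation}\label{eq:lifted}
\vartheta[\Lie_\zeta\hat g,\Lie_\zeta\xi]=\nabla_\mu q^\mu_\zeta+C_\mu\zeta^\mu.
\end{equation}
Here $\vartheta[\delta\hat g,\delta\xi]$ comes from ${\bf\Theta}(G,\delta G)$, with $\delta G$ the variation of \eqref{eq:metric} induced by $\delta\hat g$ and $\delta\xi$. It is a linear differential operator with fluid coefficients. The vectors $q^\mu_\xi$ and $C_\mu$ are fluid tensors, and $C_\mu=0$ on solutions.

Property (P3) has three consequences when $\dot g\equiv0$.
\begin{itemize}
\item $q_\xi^\mu$ is the Wald entropy density times $\xi^\mu$. Applied to the uniform brane, this shows that $q^\mu_\xi=\hat s\,\xi^\mu+{\cal O}(\partial)$ in general.
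\item $C_\mu$ vanishes. By (P1), therefore, $C_\mu\in\I$ in general.
\item $\vartheta[f,0]$ vanishes if $\Lie_\xi f\equiv0$. By (P2), therefore, $\vartheta[\dot g,0]=\nabla_\mu(b\,\xi^\mu)+{\cal Q}$ in general, with $b\in\I$ and ${\cal Q}\in\I^2$.
\end{itemize}
Setting $\zeta=\xi$ in \eqref{eq:lifted}, we obtain the off shell identity
\begin{equation}\label{eq:J0}
\nabla_\mu J_0^\mu={\cal Q}-C_\mu\xi^\mu,\qquad J_0^\mu\equiv q_\xi^\mu-b\,\xi^\mu.
\end{equation}
The current $J_0^\mu$ is a fluid tensor, and it carries the Wald entropy in equilibrium. On solutions its divergence has no term linear in $\dot g$.

\subsection{The constraints on the horizon}

The term ${\cal Q}$ involves $\theta$ and $a_\mu$ as well as the shear. To eliminate these two we need the leading term of $C_\mu$, which we can find without knowing the Lagrangian.

The variations obey $\delta\hat g(\xi,\xi)+2\xi_\mu\delta\xi^\mu=0$. The part of $\vartheta$ with no derivatives must therefore be
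$$k_1P^{\mu\nu}\delta\hat g_{\mu\nu}+k_2\,\xi_\mu\delta\xi^\mu$$
with constant $k_1$ and $k_2$. Applying (P3) to a constant $f$ on a uniform brane gives $k_1=0$.

Next we integrate \eqref{eq:lifted} for an arbitrary $\zeta$ of compact support and keep the terms with one derivative. Using $\Lie_\zeta\xi=-\Lie_\xi\zeta$ and $\Lie_\xi\xi_\mu=a_\mu$, we find at this order
\begin{equation}
\int C_\mu\zeta^\mu=-k_2\int\xi_\mu\Lie_\xi\zeta^\mu=k_2\int w_\mu\zeta^\mu,\qquad w_\mu\equiv a_\mu+\theta\,\xi_\mu.
\end{equation}
So $C_\mu=k_2w_\mu+\Od{2}$. The first order part of \eqref{eq:J0} now reads $\hat s\,\theta=k_2\theta$, and hence $k_2=\hat s\neq0$.

By \eqref{eq:gdot}, $\dot g$ is an algebraic combination of $\sigma$ and $w$. Since $C_\mu\in\I$, we can write
\begin{equation}
C=\left(\hat s+{\cal A}\right)w+{\cal B}\,\sigma,
\end{equation}
where ${\cal A}$ and ${\cal B}$ are linear differential operators with fluid coefficients, each adding at least one derivative. The operator $\hat s+{\cal A}$ is inverted by a geometric series. On solutions we thus have
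\begin{equation}\label{eq:slave}
w=-\left(\hat s+{\cal A}\right)^{-1}{\cal B}\,\sigma.
\end{equation}
This shows that $\theta$ and $a_\mu$ are of second order on solutions. It also shows that every element of $\I$ can be rewritten, on solutions, with a factor $\nabla^k\sigma$ in each term.

\subsection{Completing the square}\label{subsec:square}

By \eqref{eq:J0} and \eqref{eq:slave}, $\nabla\cdot J_0$ is on solutions a series of terms $A\cdot\nabla^k\sigma\,\nabla^l\sigma$ with fluid coefficients $A$. We move all derivatives off the first factor to get
\begin{equation}\label{eq:M}
\nabla_\mu J_0^\mu=\sigma^{\mu\nu}({\cal M}\sigma)_{\mu\nu}+\nabla_\mu Y_1^\mu.
\end{equation}
Here $Y_1$ is bilinear in $\sigma$ and its derivatives. ${\cal M}$ is a linear differential operator, which after projection maps symmetric, traceless, transverse tensors to tensors of the same kind. The difference between $\sigma\cdot{\cal M}\sigma$ and $\sigma\cdot{\cal M}^\dagger\sigma$ is the divergence of another bilinear current. So we may take ${\cal M}$ to be formally self-adjoint.

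The part of ${\cal M}$ with no derivatives commutes with the group $O(d-1)$ of transverse rotations, and is therefore a constant $c$. We write ${\cal M}=c+{\cal M}'$, where ${\cal M}'$ adds at least one derivative.

To find $c$, note that the only fluid vectors of first order are $a^\mu$ and $\theta\xi^\mu$, and both are of second order on solutions. Hence $J_0^\mu$ differs from the Landau frame current $su^\mu$ only at second order. Conservation of the stress tensor gives $\nabla_\mu(su^\mu)=(2\eta/T)\sigma_{\mu\nu}\sigma^{\mu\nu}+\Od{3}$ in the metric $g$. The fluid equations do not restrict the value of $\sigma_{\mu\nu}$ at a point. Comparing with \eqref{eq:M} at second order, we find
$$c=4\pi\hat\eta>0.$$

We can now define a square root by the binomial series
\begin{equation}
{\cal S}\equiv\sum_{k=0}^\infty\binom{1/2}{k}\left(\frac{{\cal M}'}{c}\right)^k,\qquad\Sigma\equiv{\cal S}\sigma.
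\end{equation}
Only finitely many terms contribute at each order. The operator ${\cal S}$ is formally self-adjoint, and $c\,{\cal S}^2={\cal M}$. Integrating one factor of ${\cal S}$ by parts gives $\sigma\cdot{\cal M}\sigma=c\,\Sigma\cdot\Sigma+\nabla\cdot Y_2$, with $Y_2$ again bilinear in $\sigma$. So finally
\begin{equation}\label{eq:final}
J^\mu\equiv J_0^\mu-Y_1^\mu-Y_2^\mu\qquad\text{obeys}\qquad\nabla_\mu J^\mu=4\pi\hat\eta\,\Sigma_{\mu\nu}\Sigma^{\mu\nu}.
\end{equation}
The currents $Y_1$ and $Y_2$ are fluid tensors that start at second order and vanish in equilibrium. Returning from $\hat g$ to $g$ turns \eqref{eq:final} into \eqref{eq:main}. This proves the main result.

We add a few comments on this formula.
\begin{itemize}
\item The current is a differential form on the horizon that refers to no slicing. The difference between its integrals over any two ordered compact slices is the integral of the square in \eqref{eq:main} between them. This does not conflict with \cite{SuryaatmadjaMann}, where the dynamics need not be slow and the entropy may not use data such as $\xi$ and $\tau$.
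\item At zeroth order, $\tau_\mu$ and the induced metric $\chi_{\mu\nu}|_{r=0}$ determine $\hat g$ and $\xi$. So the current can equally be written as a local series in these horizon data.
\item Since ${\cal S}$ is invertible, $\Sigma\equiv0$ implies $\sigma\equiv0$, and then $\dot g\equiv0$ by \eqref{eq:slave}. Entropy production thus vanishes identically only on a Killing horizon.
\item The sign of $\eta$ is essential. For $\eta<0$, every current of the form $su^\mu+\Od{2}$ has negative divergence at leading order.
\end{itemize}

\section{Entropy current in Einstein-Gauss-Bonnet and Lovelock theories}\label{sec:lovelock}

In this section we shall write a current with the properties of $J_0^\mu$ in closed form, and relate it to the current of \cite{CBPR}. We set $n\equiv d-1$. The action is
\begin{equation}
\frac{1}{4\pi}\int\sqrt{-G}\,\sum_{m\geq0}c_mL_m,\qquad L_m=\frac{1}{2^m}\,\delta^{A_1\cdots A_{2m}}_{B_1\cdots B_{2m}}\,R^{B_1B_2}{}_{A_1A_2}\cdots R^{B_{2m-1}B_{2m}}{}_{A_{2m-1}A_{2m}},
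\end{equation}
with $c_0=-2\Lambda$ and $c_1=1$. Einstein-Gauss-Bonnet theory has $c_2=\alpha^2$ and no higher terms. Wedge products are understood throughout.

\subsection{The horizon current as a differential form}

Consider any null hypersurface with a generator $\xi$ of unit inaffinity. Choose a one-form $\tau$ on it with $\tau(\xi)=1$. We call the kernel of $\tau$ the \emph{screen}. It need not be tangent to any slicing.

Let $e_i$ be an orthonormal basis of the screen, and let $(\tau,e^i)$ be the coframe dual to $(\xi,e_i)$. Let $\bar\xi$ be the null vector orthogonal to the screen with $G(\xi,\bar\xi)=1$. The bulk covariant derivative $\bar\nabla$ along the hypersurface defines one-forms $\omega$, $B^i$, $\bar B^i$ and $\Gamma^{ij}$ by
\begin{equation}\label{eq:frame}
\bar\nabla\xi=\omega\,\xi+B^ie_i,\qquad\bar\nabla\bar\xi=-\omega\,\bar\xi+\bar B^ie_i,\qquad\bar\nabla e_j=\Gamma^i{}_je_i-B_j\bar\xi-\bar B_j\xi.
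\end{equation}
We have $\omega(\xi)=1$ and $B_i=B_{ij}e^j$, where $B_{ij}$ are the components of $\frac12\Lie_\xi\chi$. Let $D$ be the covariant exterior derivative of $\Gamma$, and $F^{ij}$ its curvature. The vanishing of the bulk torsion gives
\begin{equation}\label{eq:torsion}
De^i=\tau B^i,
\end{equation}
which determines $\Gamma$ uniquely from $\chi$ and $\tau$. Differentiating \eqref{eq:frame} gives the pullbacks of the bulk curvature two-forms:
\begin{equation}\label{eq:gauss}
\begin{split}
&R^{ij}\equiv G(e^i,R\,e^j)=F^{ij}-B^i\bar B^j-\bar B^iB^j,\\
&U^i\equiv G(e^i,R\,\xi)=DB^i-\omega B^i,\qquad\bar U^i\equiv G(e^i,R\,\bar\xi)=D\bar B^i+\omega\bar B^i.
\end{split}
\end{equation}

Define $\epsilon_{i_1\cdots i_p}=\frac{1}{(n-p)!}\varepsilon_{i_1\cdots i_pj_{p+1}\cdots j_n}e^{j_{p+1}}\cdots e^{j_n}$, so that $\epsilon$ with no index is the area form. For any string of indices $I$, equation \eqref{eq:torsion} gives $D\epsilon_I=\tau B^j\epsilon_{Ij}$. For a two-form $X^{ij}$ we set
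\begin{equation}
\PP_I(X)\equiv\sum_{m\geq1}m\,c_m\,X^{j_1j_2}\cdots X^{j_{2m-3}j_{2m-2}}\,\epsilon_{Ij_1\cdots j_{2m-2}}=\epsilon_I+2c_2X^{jk}\epsilon_{Ijk}+\cdots
\end{equation}
Our entropy form is ${\bf S}\equiv\PP(F)$, with $I$ empty. Since $DF^{ij}=0$, it obeys
\begin{equation}\label{eq:dS}
d{\bf S}=\tau B^i\,\PP_i(F).
\end{equation}

Suppose first that the screen is tangent to the slices of constant $v$. Then $\tau=dv/v$ and $B_{ij}=vK_{ij}$, where $K_{ij}=\frac12\partial_vh_{ij}$ and $h_{ij}$ is the metric of the slices. The restriction of $F^{ij}$ to a slice is the curvature of $h_{ij}$. So ${\bf S}$ restricts to the entropy density of \cite{JM}, which gives the Wald entropy in equilibrium.

The remaining components of $F^{ij}$ follow from the derivative of \eqref{eq:torsion},
\begin{equation}\label{eq:bianchi}
F^{ij}e_j=d\tau\,B^i-\tau\,DB^i.
\end{equation}
For $d\tau=0$ this gives $F_{ij}(\xi,e_k)=\nabla_jB_{ik}-\nabla_iB_{jk}$, with $\nabla_i$ the covariant derivative along the screen. Using $e^k\epsilon_{ij}=\delta^k_j\epsilon_i-\delta^k_i\epsilon_j$, we find for Einstein-Gauss-Bonnet theory
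\begin{equation}\label{eq:old}
{\bf S}=j^v\epsilon-dv\,j^i\epsilon_i,\qquad j^v=1+2\alpha^2R[h],\qquad j^i=-4\alpha^2\left(\nabla_jK^{ij}-\nabla^iK\right).
\end{equation}
These are the density and the spatial current of \cite{BBDK}, and \eqref{eq:old} is exactly the form that is lifted in \cite{CBPR}.

\subsection{Removing the `non-fluid' terms}

From now on $\tau$ is the one-form in \eqref{eq:metric}, and we mark the screen of the affine slicing with a prime. Then ${\bf S}$ is built from $\tau$ and $\chi$ alone, and its lift $J^\mu_{\bf S}$ is a fluid tensor at all orders. In appendix \ref{app:second} we expand it to second order and obtain \eqref{eq:second}.

The two screens are related by
\begin{equation}
e_i'=e_i+z_i\,\xi,\qquad z_i=-e_i^\mu\partial_\mu\ln v=e_i^\mu\partial_\mu\left(\phi-\ln L\right).
\end{equation}
So the transverse gradient of $\phi$, which is the `non-fluid' quantity of \cite{CBPR}, measures the tilt between the two screens. The forms $e^i$ and $B^i$ do not change under the tilt, while \eqref{eq:frame} gives
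$$\Gamma'^{ij}=\Gamma^{ij}+A^{ij},\qquad A^{ij}\equiv B^iz^j-z^iB^j.$$
We substitute $F'=F+DA+AA$ and integrate the $DA$ term by parts. For Einstein-Gauss-Bonnet theory the result is
\begin{equation}\label{eq:split}
{\bf S}'={\bf S}+d\left(2\alpha^2A^{ij}\epsilon_{ij}\right)+2\alpha^2\left(A^{ij}\,\tau B^k\,\epsilon_{ijk}+A^{ik}A_k{}^j\,\epsilon_{ij}\right).
\end{equation}
The second term is identically conserved, and the third is quadratic in $B$. The linearized second law fixes neither of them. They contain all the dependence on $\phi$, so dropping them answers the first question explicitly.

The same holds in any Lovelock theory. Along the path $\Gamma_t=\Gamma+tA$ we have
$${\bf S}'-{\bf S}=\int_0^1dt\;D_tA^{ij}\,\frac{\partial\PP}{\partial F^{ij}}(F_t).$$
After an integration by parts $D_t$ acts only on the forms $e^k$, because $D_tF_t=0$. Since $D_te^k=(\tau-tz_je^j)B^k$, the remainder is again quadratic in $B$. In particular ${\bf S}={\bf S}'$ in equilibrium.

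\subsection{An exact balance law}

The equations of motion are $E^A{}_B=-\sum_m2^{-m-1}c_m\,\delta^{AA_1\cdots A_{2m}}_{BB_1\cdots B_{2m}}R^{B_1B_2}{}_{A_1A_2}\cdots=0$. Contract them with $\xi_A\xi^B$. The antisymmetry forces all the $A_k$ to be tangent to the horizon, and exactly one curvature factor to be $U^i$. One finds
\begin{equation}\label{eq:ray}
E_{AB}\,\xi^A\xi^B\;\tau\epsilon=-\left(DB^i-\omega B^i\right)\PP_i(R).
\end{equation}
For Einstein gravity this is the Raychaudhuri equation.

Define ${\bf\Psi}\equiv B^i\,\PP_i(R)$. On solutions, \eqref{eq:ray} says that $d{\bf\Psi}=\omega{\bf\Psi}-B^iD\PP_i(R)$. Subtracting this from \eqref{eq:dS} gives
\begin{equation}\label{eq:exact}
d\left({\bf S}-{\bf\Psi}\right)=\tau B^i\left[\PP_i(F)-\PP_i(R)\right]+B^iD\PP_i(R)-(\omega-\tau)B^i\,\PP_i(R).
\end{equation}
This holds on any null hypersurface and for any screen, with no expansion. The subtraction of ${\bf\Psi}$ plays the role of the factor $(1-v\partial_v)$ in \cite{HWZ}.

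Each of the three terms on the right is at least quadratic in $B$ and its derivatives.
\begin{itemize}
\item In the first, $F-R$ is proportional to $B$ by \eqref{eq:gauss}.
\item In the second, $D$ acts either on $e^k$, giving $\tau B^k$, or on $R^{jk}$, giving $-D(B^j\bar B^k+\bar B^jB^k)$.
\item In the third, $\omega-\tau$, $B^i$ and $e^k$ all vanish on $\xi$. So one curvature factor must be of the form $R^{jk}(\xi,e_l)$. By the pair symmetry of the Riemann tensor this equals $-U_l(e^j,e^k)$, which is linear in $B$.
\end{itemize}

On the fluid metric $B\in\I$, by (P1). So the lift of ${\bf S}-{\bf\Psi}$ is a fluid tensor, it carries the Wald entropy in equilibrium, and on solutions its divergence lies in $\I^2$. These are all the properties of $J_0^\mu$ that section \ref{subsec:square} uses.

\subsection{Entropy production at third order}

We now evaluate \eqref{eq:exact} on solutions, up to terms of fourth order. The form $B$ is of first order and $F$ is of second order, and $D$ adds one order. All first order scalars and vectors are of second order on solutions. Therefore $\tr B=\Od{2}$, and rotational symmetry gives
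\begin{equation}\label{eq:Bbar}
\bar B^i=b_0e^i+{\cal O}(\partial),\qquad\bar B_{(i}(e_{j)})=b_0\delta_{ij}+b_1B_{ij}+\Od{2},
\end{equation}
with constant $b_0$ and $b_1$. We compute them from the field equations at the horizon in appendix \ref{app:b1}. In terms of $b_0=d/2\ell^2$, the parameters in \eqref{eq:transport} are $p_2=4(n-2)c_2b_0$ and $p_3=12(n-3)(n-4)c_3b_0^2$.

For one-forms on the screen, write $X_1^{i_1}\cdots X_p^{i_p}\epsilon_{i_1\cdots i_p}=[X_1\cdots X_p]\,\epsilon$. Appending a factor $e^i$ multiplies this bracket by $n-p$. To our accuracy,
$$[BB]=-\tr B^2,\qquad[BBB]=2\,\tr B^3,$$
and the antisymmetric part of $\bar B$ drops out of $[BB\bar B]$.

The first term of \eqref{eq:exact} is
\begin{equation}
\left(4c_2[BB\bar B]-12c_3[BB\bar BB\bar B]\right)\tau\epsilon=\left(p_2[BB]+(4c_2b_1-p_3)[BBB]\right)\tau\epsilon.
\end{equation}
The second term is
\begin{equation}
B^iD\epsilon_i-p_2\,B^iD\left(B^j\epsilon_{ij}\right)=-[BB]\,\tau\epsilon+\frac{p_2}{2}\Big([BBB]\,\tau\epsilon+d\left([BB]\,\epsilon\right)\Big),
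\end{equation}
where we used $d(B^iB^j\epsilon_{ij})=-2B^iDB^j\epsilon_{ij}+[BBB]\,\tau\epsilon$. The third term is of fourth order, because $\omega-\tau$ is at least of first order and $U_l(e^j,e^k)$ is of second order. Adding up,
\begin{equation}\label{eq:third}
d\left({\bf S}-{\bf\Psi}-\tfrac12p_2[BB]\,\epsilon\right)=\left[(1-p_2)\,\tr B^2+2\,\Xi\,\tr B^3\right]\tau\epsilon+\Od{4}.
\end{equation}
With the value of $b_1$ from \eqref{eq:b1}, the cubic coefficient is
\begin{equation}\label{eq:Xi}
\Xi\equiv4c_2b_1+\frac{p_2}{2}-p_3=-\frac{1}{1-p_2}\left[\frac{p_2\left(2-(n-1)p_2^2\right)}{2(n-2)}+p_3\right].
\end{equation}

Next we translate this into fluid variables. On solutions the induced metric is a constant times $P_{\mu\nu}+2f_1\sigma_{\mu\nu}+\Od{2}$, for some constant $f_1$. It follows that $\tau\epsilon=\hat s\,{\rm vol}_{\hat g}\,(1+\Od{2})$, and that
$$B=\sigma+\frac{\theta}{n}+f_1\left(\Lie_\xi\sigma-2\sigma^2\right)+\Od{3},\qquad\tr B^2=\tr\sigma^2+f_1\,\xi\cdot\partial\,\tr\sigma^2+\Od{4}.$$
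The constant $f_1$ depends on the full radial profile of the solution, but it only multiplies a total derivative. We absorb this term in the current and return to the metric $g$. This gives a fluid current $\tilde J^\mu=su^\mu+\Od{2}$ with
\begin{equation}\label{eq:prod}
\nabla_\mu\tilde J^\mu=\frac{s\,(1-p_2)}{2\pi T}\,\tr\sigma^2+\frac{s\,\Xi}{2\pi^2T^2}\,\tr\sigma^3+\Od{4}.
\end{equation}
The first term gives $\eta/s=(1-p_2)/4\pi$. This is the known value \cite{Brigante,Shu}, which has also been obtained from the quadratic entropy production on the horizon in \cite{Fairoos}.

To interpret the second term we use the conformal stress tensor of \cite{BRSSS}. Omitting the terms that contain vorticity, its second order part is
$$2\eta\tau_\Pi\left(u\cdot\nabla\sigma^{\langle\mu\nu\rangle}+\frac{\theta\,\sigma^{\mu\nu}}{d-1}\right)+\kappa\left(R^{\langle\mu\nu\rangle}-(d-2)\,u_\alpha R^{\alpha\langle\mu\nu\rangle\beta}u_\beta\right)+4\lambda_1\,\sigma^{\langle\mu}{}_\lambda\,\sigma^{\nu\rangle\lambda}.$$
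Angular brackets denote the symmetric, traceless, transverse part. Our $\sigma_{\mu\nu}$ is half of the one in \cite{BRSSS}.

Put the fluid at rest in the metric $-dt^2+\sum_ie^{2\beta_i(t)}dx_i^2$ with $\sum_i\beta_i=0$. In an orthonormal frame $\sigma={\rm diag}(\partial_t\beta_i)$, $R_{ij}=\partial_t\sigma_{ij}$ and $u^\alpha R_{\alpha ij\beta}u^\beta=(\partial_t\sigma+\sigma^2)_{ij}$. Energy conservation gives
\begin{equation}\label{eq:bianchiI}
\partial_ts=\frac{2\eta}{T}\,\tr\sigma^2-\frac{4\lambda_1-(d-2)\kappa}{T}\,\tr\sigma^3+\frac{(d-3)\kappa-2\eta\tau_\Pi}{2T}\,\partial_t\tr\sigma^2+\Od{4}.
\end{equation}
On these flows every second order scalar is proportional to $\tr\sigma^2$. So $\nabla\cdot\tilde J$ and $\partial_ts$ differ at third order only by a multiple of $\partial_t\tr\sigma^2$. For $d\geq4$ this is independent of $\tr\sigma^3$. Equating the cubic terms of \eqref{eq:prod} and \eqref{eq:bianchiI} proves \eqref{eq:transport}.

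This formula can be checked in two cases. For Einstein gravity it gives $4\lambda_1=(d-2)\kappa$ in every dimension, in agreement with \cite{arbitdim}. For Einstein-Gauss-Bonnet theory with $d=4$, the two coefficients were computed at finite coupling from correlation functions in \cite{GS}. With $\gamma^2=1-p_2$ and $\eta=s\gamma^2/4\pi$, they are
\begin{equation}
\kappa=\frac{\eta}{\pi T}\,\frac{(1+\gamma)(2\gamma^2-1)}{2\gamma^2},\qquad\lambda_1=\frac{\eta}{2\pi T}\,\frac{(1+\gamma)(3-4\gamma+2\gamma^3)}{2\gamma^2}.
\end{equation}
Therefore
\begin{equation}
4\lambda_1-2\kappa=\frac{s}{2\pi^2T}\,(1-\gamma^2)(2-\gamma^2)=\frac{s}{2\pi^2T}\,p_2(1+p_2).
\end{equation}
This is exactly \eqref{eq:transport} at $d=4$. It tests the balance law at cubic order in the amplitude and at all orders in the coupling.

\section{Future Directions}\label{sec:future}

We have treated pure gravity with a parity invariant Lagrangian. With gauge fields or scalars, equation \eqref{eq:slave} would leave other independent dissipative data besides the shear. We expect the constant $c$ to become the matrix of first order transport coefficients, but we have not shown this. Chern-Simons terms need a separate treatment, because their symplectic potential is not covariant.

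Our construction does not cover $\eta=0$, and the current it produces is not unique. Outside Lovelock theories we have not compared it with the current of \cite{BDDKPR} away from equilibrium. The methods of \cite{BBK} may be useful for this comparison.

\section{Conclusion}\label{sec:conclude}

We have shown that a slowly varying black brane obeys a local second law in any parity invariant theory of pure gravity that has a fluid dual with $\eta>0$. The law holds at every order in derivatives, for any amplitude and at finite coupling. The horizon current lifts to a boundary current that contains fluid variables only. This extends the Einstein gravity result of \cite{localentropy} to higher derivative theories.

The obstruction met in \cite{CBPR} comes from the use of an affine slicing. In Lovelock theories, replacing the slices by the planes transverse to the flow changes the current only by terms that the linearized second law leaves free. The resulting current obeys an exact balance law, which fixes the entropy production through third order using the field equations at the horizon alone.

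\appendix

\section{Two properties of fluid tensors}\label{app:tensors}

Fix a point $p$. The geodesics of $\hat g$ that leave $p$ orthogonally to $\xi$ sweep out a hypersurface, with normal coordinates $y^i$. We drag these coordinates along $\xi$ and call the flow parameter $t$. Then $\xi=\partial_t$, and $\Lie_\xi$ acts on components as $\partial_t$.

These coordinates are unique up to an $O(d-1)$ rotation, so the partial derivatives of $\hat g_{\mu\nu}$ at $p$ are components of tensors. Solving the geodesic and flow equations in Taylor series shows that they are fluid tensors. In the same way, the partial derivatives of any tensor $f$ are combinations of the $\nabla^kf$ with fluid coefficients. In particular, a derivative of $\hat g_{\mu\nu}$ that contains $\partial_t$ is a derivative of $\dot g_{\mu\nu}$, and it lies in $\I$.

Conversely, each order of a fluid tensor, written out in coordinates with $\xi=\partial_t$, is an $O(d-1)$ covariant polynomial in the derivatives of $\hat g_{\mu\nu}$ at $p$. We may sort its monomials according to which factors carry a $\partial_t$. The sorting respects $O(d-1)$, so each group is again a fluid tensor.

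\medskip
\noindent\underline{Proof of (P1)}

\noindent The monomials with no $\partial_t$ add up to the value of the tensor on the stationary data $\hat g_{\mu\nu}(0,y)$. This vanishes by assumption. Every other monomial has a factor in $\I$.

\medskip
\noindent\underline{Proof of (P2)}

\noindent Write $\vartheta[f]=\vartheta_1[f]+b[\Lie_\xi f]$. Here $\vartheta_1$ collects the monomials in which no $\partial_t$ acts on $f$, and the others define the linear operator $b$.

The monomials of $\vartheta_1$ with no $\partial_t$ at all add up to the value of $\vartheta$ on the stationary data $\hat g_{\mu\nu}(0,y)$ and $f_{\mu\nu}(0,y)$, which vanishes. So the coefficients of $\vartheta_1$ lie in $\I$. Since $\dot g(\xi,\xi)=0$ we may set $f=\dot g$, and then $\vartheta_1[\dot g]\in\I^2$.

The scalar $b[f]$ is built covariantly from $\hat g$, $\xi$ and $f$. Hence $\Lie_\xi(b[f])-b[\Lie_\xi f]$ is its variation under $\delta\hat g=\dot g$, and each term of this has a factor of $\dot g$ and a factor of $f$. Set $b\equiv b[\dot g]\in\I$. Then, up to elements of $\I^2$,
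$$\vartheta[\dot g]=\xi\cdot\partial b=\nabla_\mu(b\,\xi^\mu)-\theta\,b.$$
The last term is also in $\I^2$, which completes the proof.

\section{The entropy form at second order}\label{app:second}

Since $F^{ij}$ is of second order, only $c_1$ and $c_2$ contribute to ${\bf S}$ at this order. To compute $F^{ij}$ we may use the zeroth order data $\tau_\mu=-\xi_\mu$ and $\chi_{\mu\nu}\propto P_{\mu\nu}$. A constant factor in $\chi_{\mu\nu}$ does not affect $\Gamma$, so we set it to one for now. On solutions we may drop $\theta$ and $a_\mu$.

Let $\hat\Gamma^{ij}$ be the transverse part of the Levi-Civita connection of $\hat g$, and let $H^i=e^j(\sigma_j{}^i+\Omega_j{}^i)$. Then $\hat De^i=\tau H^i$. The curvature of $\hat\Gamma$ is $\hat R^{ij}-H^iH^j$, where $\hat R^{ij}$ is the curvature two-form of $\hat g$. Equation \eqref{eq:torsion} is solved by $\Gamma^{ij}=\hat\Gamma^{ij}+\Omega^{ij}\tau$, and so
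\begin{equation}
F^{ij}=\hat R^{ij}-H^iH^j+\hat D\Omega^{ij}\,\tau+\Omega^{ij}d\tau,\qquad d\tau=-\Omega_{kl}\,e^ke^l.
\end{equation}
The trace over the screen is
\begin{equation}
F^{ij}(e_i,e_j)=\hat R+2\hat R_{\mu\nu}\xi^\mu\xi^\nu+\sigma_{ij}\sigma^{ij}-3\,\Omega_{ij}\Omega^{ij}=\hat R-\sigma_{ij}\sigma^{ij}-\Omega_{ij}\Omega^{ij}.
\end{equation}
In the last step we used the Raychaudhuri equation of the flow, $\hat R_{\mu\nu}\xi^\mu\xi^\nu=\Omega_{ij}\Omega^{ij}-\sigma_{ij}\sigma^{ij}+\Od{3}$.

Since $i_\xi d\tau$ vanishes at this order, \eqref{eq:bianchi} again gives $F_{ij}(\xi,e_k)=\nabla_j\sigma_{ik}-\nabla_i\sigma_{jk}$. Hence
\begin{equation}
F^{ij}\epsilon_{ij}=\left(\hat R-\sigma_{ij}\sigma^{ij}-\Omega_{ij}\Omega^{ij}\right)\epsilon+2\,\tau\,\nabla_j\sigma^{ij}\,\epsilon_i+\Od{3}.
\end{equation}
The lifts of $\epsilon$ and $\tau\epsilon_i$ are $\xi$ and $-e_i$. Restoring $\chi_{\mu\nu}=r_H^2P_{\mu\nu}$ and returning to the metric $g$ gives \eqref{eq:second}.

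\section{The transverse extrinsic curvature at first order}\label{app:b1}

The uniform Lovelock brane has the form $2\,dt\,d\varrho-f(\varrho)\,dt^2+\varrho^2d\vec y^{\,2}$. Its curvature is diagonal on pairs of frame directions. At the horizon the sectional curvatures are
\begin{itemize}
\item $0$ for two screen directions;
\item $-b_0=-f'/2\varrho$ for one screen direction and one normal direction;
\item $-q\equiv-f''/2$ for the two normal directions.
\end{itemize}
This $b_0$ is the constant in \eqref{eq:Bbar}, because $\bar\xi=\frac12f'\partial_\varrho$.

Let $L_m(a,p)$ be the value of $L_m$ when its indices are restricted to $a$ normal directions and $p$ screen directions. Each nonzero curvature factor uses up a normal direction. So the only nonzero values, besides $L_0=1$, are
\begin{equation}
L_1(1,p)=-2p\,b_0,\qquad L_1(2,p)=-2q-4p\,b_0,\qquad L_2(2,p)=8p(p-1)\,b_0^2.
\end{equation}
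At zeroth order the normal and screen components of the field equations are $\sum_mc_mL_m(1,n)=0$ and $\sum_mc_mL_m(2,n-1)=0$. They give
\begin{equation}
b_0=-\frac{\Lambda}{n}=\frac{d}{2\ell^2},\qquad q=\left[2-n+(n-1)p_2\right]b_0.
\end{equation}

At first order, each term of $E^i{}_j$ has one first order curvature factor. The other factors are diagonal, and they give $L_{m-1}$ on the directions that have not been used. With $a$ labelling the normal directions, the symmetric traceless part of the equation is therefore
\begin{equation}\label{eq:tensor}
w_0\,R^{\langle i|l|}{}_{j\rangle l}+w_1\,R^{\langle i|a|}{}_{j\rangle a}=0,
\end{equation}
where
\begin{equation}
\begin{split}
w_0&=\sum_mm\,c_m\,L_{m-1}(2,n-3)=1-\frac{(n-4)p_2+(n-1)p_2^2}{n-2}+2p_3,\\
w_1&=\sum_mm\,c_m\,L_{m-1}(1,n-2)=1-p_2.
\end{split}
\end{equation}

We read off the two curvature components from \eqref{eq:gauss}. At first order $R^{il}=-b_0(B^ie^l+e^iB^l)$, and $\bar U_i(\xi,e_j)=\bar B_i(e_j)+b_0B_{ij}$. The pair symmetry gives $R_i{}^a{}_{ja}=-2\,\bar U_{(i}(\xi,e_{j)})$. Hence
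$$R^{\langle i|l|}{}_{j\rangle l}=-(n-2)\,b_0\,B^i{}_j,\qquad R^{\langle i|a|}{}_{j\rangle a}=-2\,(b_0+b_1)\,B^i{}_j.$$
For $p_2\neq1$, that is for $\eta\neq0$, equation \eqref{eq:tensor} now gives
\begin{equation}\label{eq:b1}
b_1=-b_0\left[1+\frac{(n-2)\,w_0}{2w_1}\right],\qquad4c_2b_1=-\frac{p_2}{n-2}-\frac{p_2\,w_0}{2w_1}.
\end{equation}
Substituting $w_0$ and $w_1$ leads to \eqref{eq:Xi}.

\end{document}
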